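\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Characterization of biholomorphisms at one point]
{Characterization of biholomorphisms of convex domains in Banach
spaces by their derivative at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\sl Let $D$ be a bounded convex domain in an arbitrary complex Banach
space. We prove that a holomorphic map from $D$ to a convex domain, or to
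any Carath\'eodory complete Banach manifold, is biholomorphic as soon as
its derivative at one point is a surjective isometry for the
Carath\'eodory metric. This is an infinite dimensional form of a theorem
of Vigu\'e. A stability theorem follows, with constants independent of the
domains and of the dimension. The proof localizes the singular values of
the map by a variational principle, and then applies two successive
scalings along analytic discs.
\end{quote}

\section{Introduction}

H.~Cartan [CAR] showed in 1932 that a holomorphic self-map of a bounded
domain in $\CC^n$ is an automorphism if it has a fixed point at which the
Jacobian determinant has modulus one. For maps between two different
domains the determinant has no invariant meaning, and one asks instead that
the derivative at one point preserve an invariant metric. In 1984 Vigu\'e
[V1] proved that a holomorphic map from a bounded convex domain in $\CC^n$
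to a bounded domain in $\CC^n$ is biholomorphic if it is a Carath\'eodory
isometry at one point. Graham [GRA] and Belkhchicha [BEL] obtained
companion results for the Kobayashi metric, with the convexity assumption
placed on the target.

The same problem arises in Banach spaces: {\it if the derivative of $f$ at
one point is a surjective Carath\'eodory isometry, must $f$ be
biholomorphic?} See the introduction of Abate and Vigu\'e [AV]. For maps
between unit balls that fix the origin, the answer is given by the Schwarz
lemma of Harris [H1]. The first results for other pairs of domains in
Banach spaces are due to Vigu\'e [V2].

As far as we know, the problem for general convex domains has remained
open, even for self-maps in Hilbert space. In that setting Cima, Graham,
Kim and Krantz [CGKK] proved Cartan's theorem under the assumption that the
derivative is triangularizable with spectrum in the unit circle. Carri\'on,
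Galindo and Louren\c co [CGL] gave a version for convex domains in dual
Banach spaces. The approach of [CGKK] rests on iteration and weak
compactness. Neither is available for a map between two domains in general
Banach spaces.

In this paper we answer the question affirmatively for convex domains. We
impose no condition on the Banach spaces, on the boundaries, or on the
spectrum of the derivative. The target need not even be convex, provided
that it is Carath\'eodory complete.

The proof uses two outside results: the theorem of Lempert [LEM], in the
form given by Dineen, Timoney and Vigu\'e [DTV], and Ekeland's variational
principle [EKE]. To compensate for the lack of compactness we compose with
scalar functions and restrict to analytic discs before applying Montel's
theorem, as in the localization lemmas of Kim and Krantz [KK].

\section{Preliminaries}

All Banach spaces are complex, and $\Delta$ is the unit disc. We write
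$df(x;v)$ for the derivative of $f$ at $x$ in the direction $v$, and $df(x)$
for the corresponding operator. See [MU] for the Cauchy estimates and other
basic facts about holomorphic maps of Banach spaces.

\subsection{The Carath\'eodory distance}

Let $N$ be a connected complex Banach manifold with a base point $b$. Let
$\cG$ be the set of holomorphic functions $G:N\to\Delta$ with $G(b)=0$. The
Carath\'eodory metric at $b$ and the Carath\'eodory pseudodistance are
given by
$$
\gamma_N(b;v)=\sup_{G\in\cG}|dG(b;v)|,\qquad
\tanh c_N(y,y')=\sup_{G\in\cG}
\left|\frac{G(y)-G(y')}{1-\overline{G(y')}G(y)}\right|.
$$

\begin{definition}
The manifold $N$ is {\it Carath\'eodory complete} if $c_N$ is a complete
distance that defines the topology of $N$.
\end{definition}

It is convenient to work with
$$
\delta(y,y')=\sup_{G\in\cG}|G(y)-G(y')|,\qquad
\mu(y)=\delta(y,b)=\tanh c_N(b,y)<1 .
$$
Clearly $\delta(y,y')/2\le\tanh c_N(y,y')\le
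\delta(y,y')/(1-\mu(y)\mu(y'))$. So if $N$ is Carath\'eodory complete, then
$\delta$ is a distance that defines the topology, and each set
$\{\mu\le t\}$ with $t<1$ is $\delta$-complete.

\subsection{Convex domains}

Let $D$ be a convex domain in a Banach space $X$, with a base point $a$. We
call $D$ {\it hyperbolic} if $\gamma_D(a;\cdot)$ is an equivalent norm on
$X$. Bounded convex domains are hyperbolic. For a hyperbolic $D$ we always
normalize so that
$$
a=0,\qquad \|v\|=\gamma_D(0;v).
$$
Let $\cF$ be the set of holomorphic $F:D\to\Delta$ with $F(0)=0$, and put
$$
m(x)=\sup_{F\in\cF}|F(x)|,\qquad B_t=\{x\in D\mid m(x)<t\}\quad(0<t<1).
$$
By a {\it disc in $D$} we mean a holomorphic map $\varphi:\Delta\to D$ with
$\varphi(0)=0$. The Schwarz lemma gives $m(\varphi(\zeta))\le|\zeta|$.
Lempert's theorem ([LEM], [DTV]) states that
\begin{equation}\label{lempert}
\begin{aligned}
m(x)&=\inf\{t\in(0,1)\mid \varphi(t)=x\text{ for some disc }\varphi\},\\
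\|v\|&=\inf\{1/\lambda\mid \lambda>0,\
\varphi'(0)=\lambda v\text{ for some disc }\varphi\}.
\end{aligned}
\end{equation}
(The Banach space case follows from the finite dimensional one. Take
extremal functions on the finite dimensional sections of $D$ and pass to a
limit along an ultrafilter.) In particular, the Carath\'eodory and
Kobayashi metrics of $D$ coincide.

If $m(x)<t$, then after a dilation of $\Delta$ there is a disc with
$\varphi(t)=x$. Convex combinations of discs are discs. Hence the open sets
$B_t$ and the sets $\{m\le t\}$ are convex.

\begin{lemma}\label{convex}\sl
Let $D$ be a hyperbolic convex domain.
\begin{itemize}
\item[(a)] If $x\in B_t$, then $\|x\|\le 2t/(1-t)$, and $D$ contains the
open ball of radius $(1-t)/4$ about $x$.
\item[(b)] $D$ is Carath\'eodory complete.
\item[(c)] If $C\subset X$ is open and convex and
$k:\{|\tau|<\lambda\}\to C$ is holomorphic, then $k(0)+\tau k'(0)\in C$
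for $|\tau|<\lambda/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P=\{\ell\in X^*\mid \Re\ell<1\text{ on }D\}$. By the Hahn--Banach
theorem, $D$ is the set where $\Re\ell<1$ for all $\ell\in P$. For
$\ell\in P$ the function $F_\ell=\ell/(2-\ell)$ belongs to $\cF$. Put
$p(v)=\sup_{\ell\in P}|\ell(v)|$. Since $dF_\ell(0)=\ell/2$, and since
$\tau v\in D$ whenever $|\tau|p(v)<1$, we have
$$
\|v\|\le p(v)\le2\|v\|.
$$
For $x\in B_t$ the identity $\ell=2F_\ell/(1+F_\ell)$ gives
$$
|\ell(x)|\le\frac{2t}{1-t},\qquad
\Re\ell(x)\le\frac{2t}{1+t}\le1-\frac{1-t}2 .
$$
This proves (a).

For $x,x'\in B_t$ we also obtain
$$
\sup_{\ell\in P}|F_\ell(x)-F_\ell(x')|\ge\tfrac12(1-t)^2\|x-x'\|.
$$
By (a) and the Cauchy estimates, $\cF$ is uniformly Lipschitz on $B_t$. So
$c_D$ and the norm are uniformly equivalent on $B_t$. A $c_D$-Cauchy
sequence stays in some $B_t$, whose closure lies in $D$ by (a). This proves
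(b).

For (c), let $\rho<\lambda$ and $|\tau|<1$. Then
$$
k(0)+\frac{\rho\tau}2k'(0)=\frac1{2\pi}\int_0^{2\pi}
k(\rho e^{i\theta})\bigl(1+\Re(\tau e^{-i\theta})\bigr)\,d\theta ,
$$
which is an average of points of $C$.
\end{proof}

Finally, we record a consequence of Montel's theorem and the Schwarz lemma.

\begin{lemma}\label{montel}\sl
Let $u_n:\Delta\to\Delta$ be holomorphic with $u_n(0)=0$. Suppose that
$u_n'(0)\to1$, or that $u_n(t_n)\to t$ for some sequence
$t_n\to t\in(0,1)$. Then $u_n$ converges to the identity uniformly on
compact sets.
\end{lemma}

\section{Main Theorem}

Our main result is the following.

\begin{theorem}\label{main}\sl
Let $D$ be a hyperbolic convex domain in a Banach space $X$, and let $N$ be
a connected, Carath\'eodory complete Banach manifold. Let $f:D\to N$ be
holomorphic, with $f(a)=b$. Assume that
\begin{itemize}
\item[(1)] $df(a):X\to T_bN$ is surjective, and
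\item[(2)] $\gamma_N(b;df(a;v))=\gamma_D(a;v)$ for every $v\in X$.
\end{itemize}
Then $f$ is a biholomorphism of $D$ onto $N$.
\end{theorem}

Conditions (1) and (2) are necessary for the conclusion. By Lemma
\ref{convex}(b), so is the completeness of $N$, and it holds automatically
when $N$ is a bounded or hyperbolic convex domain. In that case (2) may be
stated equally well for the Kobayashi metric.

The theorem is stable, and uniformly so. For unit balls, a stable form of
the Schwarz lemma is due to Harris [H2].

\begin{theorem}\label{stable}\sl
For each $t\in(0,1)$ there is $\epsilon(t)>0$, depending on $t$ alone, with
the following property. Let $f:D\to D'$ be a holomorphic map between
hyperbolic convex domains in Banach spaces, with $f(a)=b$. Assume that
$df(a)$ is surjective and that
$$
\gamma_{D'}(b;df(a;v))\ge(1-\epsilon(t))\,\gamma_D(a;v)
\quad\text{for all }v .
$$
Let $B_t\subset D$ and $B'_t\subset D'$ be the balls of Section 2.2
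centered at $a$ and $b$. Then there is a holomorphic map $g:B'_t\to D$ with
$f\circ g=\mathrm{id}$ on $B'_t$ and $g\circ f=\mathrm{id}$ on $B_t$.
\end{theorem}

Let us indicate where the difficulty lies. It is easy to see that $f$
preserves the distance from the base point. In $\CC^n$ this makes $f$
proper, and one finishes by counting preimages. In infinite dimensions
there is no such count. Nothing obviously prevents $f$ from being
biholomorphic on a ball $B_T$ while its derivative degenerates along a
sequence with no convergent subsequence. The local model to be excluded is
$(z,w)\mapsto(z,(z-T)w)$, which collapses an analytic disc in the boundary
to a point. Our first scaling shows that any degeneration takes place along
analytic discs of a definite size. The second uses the convexity of $D$ to
show that such discs cannot collapse.

\section{Localization}

Throughout Sections 4--6 we assume the hypotheses of Theorem \ref{main},
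with the normalization of Section 2.2. Note that $G\circ f\in\cF$ for every
$G\in\cG$.

\begin{lemma}\label{radial}\sl
We have $\mu(f(x))=m(x)$ for every $x\in D$.
\end{lemma}

\begin{proof}
Clearly $\mu\circ f\le m$. Let $t=m(x)>0$. Choose $F_n\in\cF$ with
$F_n(x)\to t$, and discs $\varphi_n$ with $\varphi_n(t_n)=x$ and
$t_n\to t$. By Lemma \ref{montel}, $F_n\circ\varphi_n$ tends to the
identity. Hence $\|\varphi_n'(0)\|\to1$. By hypothesis (2) there are
$G_n\in\cG$ with $(G_n\circ f\circ\varphi_n)'(0)\to1$. A second application
of Lemma \ref{montel} gives
$G_n(f(x))=G_n\circ f\circ\varphi_n(t_n)\to t$.
\end{proof}

Call $y\in N$ {\it regular} if it has an open neighborhood $V$ such that
$f:f^{-1}(V)\to V$ is biholomorphic. The regular points form an open set
$\cR\subset f(D)$, on which $f^{-1}$ is a well-defined holomorphic map. Put
$$
\cS=\overline{f(D)}\setminus\cR .
$$
This set is closed. Our aim is to show that it is empty.

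The point $b$ is regular. Indeed, $df(0)$ is an isomorphism, so $f$ maps a
neighborhood $U$ of $0$ biholomorphically onto an open set. By Lemma
\ref{convex}(a), $B_t\subset U$ for small $t$. By Lemma \ref{radial}, the
set $V=f(U)\cap\{\mu<t\}$ then has all of its preimage in $U$.

Seeking a contradiction, we assume from now on:

\begin{quote}
$(\dag)$ \it The set $\cS$ contains a point $y_1$.
\end{quote}

Put $t_1=\mu(y_1)$ and $t_2=(1+t_1)/2$. By Lemma \ref{convex}(a) and the
Cauchy estimates, there is $K\ge1$, depending only on $t_1$, such that
\begin{itemize}
\item $\|\varphi(\zeta)\|,\ \|\varphi'(\zeta)\|\le K$ for every disc
$\varphi$ in $D$ and $|\zeta|\le t_2$;
\item $\|x\|,\ \|dF(x)\|,\ \|d^2F(x)\|\le K$ for every $F\in\cF$ and
$m(x)\le t_2$.
\end{itemize}
We fix the constants
\begin{equation}\label{constants}
L=4K^3,\qquad r=\frac1{4L},\qquad R=\frac{8K}{r},\qquad
\epsilon=\frac1{8L(1+R)} .
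\end{equation}
It is important that they are chosen before the point $y_0$ below.

The function $\mu$ need not attain its infimum on $\cS$. The next lemma is
an adequate substitute.

\begin{lemma}\label{ekeland}\sl
There is $y_0\in\cS$, with $T:=\mu(y_0)\in(0,t_1]$, such that every
connected subset of
$$
\Gamma=\{y\in N\mid \mu(y)<T-\epsilon\,\delta(y,y_0)\}
$$
that meets $f(D)$ is contained in $\cR$.
\end{lemma}

\begin{proof}
Ekeland's principle [EKE] states that, for a continuous function $\mu$
bounded below on a nonempty complete metric space, there is a point $y_0$
with $\mu(y)\ge\mu(y_0)-\epsilon\,\delta(y,y_0)$ for all $y$. Apply it on
$\cS\cap\{\mu\le t_1\}$. The inequality is trivial at the other points of
$\cS$, so $\Gamma\cap\cS=\emptyset$. Also $T>0$, because $b\notin\cS$.
Finally, $N\setminus\cS$ is the disjoint union of the open sets $\cR$ and
$N\setminus\overline{f(D)}$.
\end{proof}

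Using a chart, we identify a neighborhood $V_0$ of $y_0$ with the unit ball
of a Banach space, so that $y_0$ is the origin. We say that a sequence
$x_n\in D$ is {\it approaching} if $f(x_n)\to y_0$. Such sequences exist,
since $y_0\in\overline{f(D)}$. They satisfy $m(x_n)\to T$ by Lemma
\ref{radial}.

The set $V_0$ contains a $\delta$-ball about $y_0$. By Lemma
\ref{convex}(a), the family $\cF$ is uniformly Lipschitz on balls of a
fixed radius about the points of $B_{t_2}$. So there is $\rho>0$ such that,
for any approaching sequence and all large $n$, the map $f$ sends the ball
of radius $2\rho$ about $x_n$ into $V_0$. The Cauchy estimates now give:
\begin{itemize}
\item uniform bounds for $df$ and $d^2f$ on the balls of radius $\rho$
about $x_n$, for large $n$;
\item uniform bounds for $dG$ and $d^2G$, $G\in\cG$, on $\frac12V_0$.
\end{itemize}
These bounds depend on the chart. In Section 5 they enter only through
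error terms.

\section{The Scaling Process}

\subsection{Scaling along a sequence of discs}

Suppose that we are given the following data:
\begin{itemize}
\item[(i)] discs $\varphi_n$ in $D$ and real numbers $T_n\to T$ such that
$x_n=\varphi_n(T_n)$ is approaching;
\item[(ii)] holomorphic maps $J_n:\Delta\to X$ with
$\|J_n\|,\|J_n'\|\le2K$ on $|\zeta|\le t_2$, such that
$df(x_n;J_n(T_n))\to0$.
\end{itemize}
By \eqref{lempert}, every approaching sequence can be written as in (i).
Choose $s_n>0$ tending to zero so slowly that
\begin{equation}\label{slow}
|T_n-T|+\delta(f(x_n),y_0)+\|df(x_n;J_n(T_n))\|=o(s_n).
\end{equation}
We step back along the disc by $s_n$, and set
$$
p_n=\varphi_n(T_n-s_n),\qquad w_n=J_n(T_n-s_n).
$$
Then $\|p_n-x_n\|\le Ks_n$ and $\|w_n-J_n(T_n)\|\le2Ks_n$. Hence $p_n$ is
approaching and $df(p_n;w_n)=O(s_n)$. For large $n$ the affine map
$$
\sigma_n(\tau)=f(p_n)+\tau\,df(p_n;w_n),\qquad|\tau|\le R,
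$$
therefore takes its values in $\frac12V_0$.

For $G\in\cG$ define
$$
h_n^G(\zeta)=d(G\circ f)(\varphi_n(\zeta);J_n(\zeta)),\qquad
M_n(G)=\max_{T_n-s_n\le\zeta\le T_n}|(h_n^G)'(\zeta)| .
$$
By the choice of $K$, we have $M_n(G)\le2K^3+2K^2\le L$. All error terms
below are uniform in $G\in\cG$ and $|\tau|\le R$. By \eqref{slow},
$h_n^G(T_n)=o(s_n)$, and so
$$
|h_n^G(T_n-s_n)|\le M_n(G)s_n+o(s_n).
$$
Taylor's formula in the chart gives
$$
G(\sigma_n(\tau))=G(f(p_n))+\tau\,h_n^G(T_n-s_n)+O(s_n^2).
$$
The Schwarz lemma gives $|G(f(p_n))|\le T_n-s_n$. Moreover
$|G(f(p_n))-G(f(x_n))|\le K^2s_n\le Ls_n$. We arrive at the two basic
estimates
\begin{align}
|G(\sigma_n(\tau))|&\le T-s_n+|\tau|M_n(G)s_n+o(s_n),\label{depth}\\
\delta(\sigma_n(\tau),y_0)&\le L(1+R)s_n+o(s_n).\label{width}
\end{align}

\begin{lemma}\label{lift}\sl
Let $0<\lambda\le R$. Suppose that $\mu(\sigma_n(\tau))\le T-s_n/2$ for all
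$|\tau|\le\lambda$ and all large $n$. Then, for large $n$, the point
$f(p_n)$ is regular, and there is a holomorphic map
$k_n:\{|\tau|<\lambda\}\to B_T$ with $k_n(0)=p_n$ and $k_n'(0)=w_n$.
\end{lemma}

\begin{proof}
By \eqref{width} and \eqref{constants},
$\epsilon\,\delta(\sigma_n(\tau),y_0)\le s_n/4$ for large $n$. So the
connected set $\sigma_n(\{|\tau|\le\lambda\})$ lies in $\Gamma$. It
contains $f(p_n)$, hence it lies in $\cR$ by Lemma \ref{ekeland}. Put
$k_n=f^{-1}\circ\sigma_n$. By Lemma \ref{radial},
$m\circ k_n=\mu\circ\sigma_n<T$. Finally $k_n(0)=p_n$, and $k_n'(0)=w_n$
because $df(p_n)$ is invertible.
\end{proof}

\subsection{The first scaling}

We show that a degeneration of $df$ produces affine discs of a fixed size
in $B_T$.

\begin{lemma}\label{first}\sl
Let $x_n$ be approaching, and let $v_n$ be unit vectors with
$df(x_n;v_n)\to0$. Then there is an approaching sequence $p_n$ such that
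$df(p_n;v_n)\to0$ and, for large $n$,
$$
p_n+\tau v_n\in B_T\quad\text{whenever }|\tau|<r/2 .
$$
\end{lemma}

\begin{proof}
Apply Section 5.1 with the constant maps $J_n\equiv v_n$. For $|\tau|\le r$
we have $|\tau|M_n(G)\le1/4$. So \eqref{depth} gives the hypothesis of
Lemma \ref{lift} with $\lambda=r$. Now apply Lemma \ref{convex}(c) to the
maps $k_n$ and the convex set $B_T$.
\end{proof}

\subsection{The second scaling}

\begin{proposition}\label{second}\sl
For every approaching sequence $x_n$,
$$
\liminf_{n\to\infty}\ \inf_{\|v\|=1}\|df(x_n;v)\|>0 .
$$
\end{proposition}

\begin{proof}
Assume the contrary. After passing to a subsequence and applying Lemma
\ref{first}, we have an approaching sequence $x_n$ and unit vectors $v_n$
with
\begin{equation}\label{flat}
df(x_n;v_n)\to0,\qquad x_n+\tau v_n\in B_T\quad\text{for }|\tau|<r/2 .
\end{equation}
By \eqref{lempert}, there are discs $\varphi_n$ and $\chi_n$ in $D$ with
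$$
\varphi_n(T)=x_n,\qquad\chi_n(T)=x_n+\frac r4v_n .
$$
We apply Section 5.1 with $T_n=T$ and $J_n=\chi_n-\varphi_n$. Conditions
(i) and (ii) hold, and $\|w_n\|\to r/4$.

We claim that
\begin{equation}\label{claim}
\mu(\sigma_n(\tau))\le T-s_n/2\quad\text{for all }|\tau|\le R
\text{ and all large }n .
\end{equation}
If not, then along a subsequence there are $G_n\in\cG$ and $|\tau_n|\le R$
with
\begin{equation}\label{bad}
|G_n(\sigma_n(\tau_n))|>T-s_n/2 .
\end{equation}
Put $F_n=G_n\circ f$. By \eqref{width} and \eqref{slow}, we have
$|F_n(x_n)|\to T$. After multiplying $G_n$ by a unimodular constant, we may
assume that $F_n(x_n)\to T$.

By \eqref{flat}, the functions $\tau\mapsto F_n(x_n+\tau v_n)$ have modulus
less than $T$ on $|\tau|<r/2$. Their values at $0$ tend to $T$. By Montel's
theorem and the maximum principle, they converge to the constant $T$
uniformly on compact sets.

Now fix $\theta\in[0,1]$. Since $D$ is convex, $\varphi_n+\theta J_n$ is a
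disc in $D$. Its value at $T$ is $x_n+\theta\frac r4v_n$. Thus
$F_n((\varphi_n+\theta J_n)(T))\to T$, and Lemma \ref{montel} yields
$$
F_n\circ(\varphi_n+\theta J_n)\longrightarrow\mathrm{id}
\quad\text{uniformly on }|\zeta|\le t_2 .
$$
For $|\zeta|\le t_2$ the segment from $\varphi_n(\zeta)$ to
$\chi_n(\zeta)$ lies in $\{m\le t_2\}$. So Taylor's formula gives
$$
\bigl|F_n(\varphi_n+\theta J_n)-F_n(\varphi_n)-\theta\,h_n^{G_n}\bigr|
\le2K^3\theta^2\quad\text{on }|\zeta|\le t_2 .
$$
It follows that
$$
\limsup_{n\to\infty}\ \max_{|\zeta|\le t_2}|h_n^{G_n}(\zeta)|\le2K^3\theta
\quad\text{for every }\theta\in(0,1].
$$
Hence $h_n^{G_n}\to0$ uniformly on $|\zeta|\le t_2$. Since $T<t_2$, the
Cauchy estimates give $M_n(G_n)\to0$. Now \eqref{depth} reads
$$
|G_n(\sigma_n(\tau_n))|\le T-s_n+o(s_n),
$$
which contradicts \eqref{bad}. This proves \eqref{claim}.

Lemma \ref{lift} therefore applies with $\lambda=R$. The maps $k_n$ take
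values in $B_T$, so they are bounded by $K$. By the Cauchy estimate,
$$
\|w_n\|=\|k_n'(0)\|\le K/R=r/8 .
$$
This is impossible, since $\|w_n\|\to r/4$.
\end{proof}

\section{Proof of the Main Theorem}

We show that $y_0$ is regular. This will contradict $y_0\in\cS$.

Let $x_n$ be any approaching sequence. Apply Section 5.1 with $J_n=0$. Then
$M_n(G)=0$, so \eqref{depth} and Lemma \ref{lift} show that $f(p_n)$ is
regular for large $n$. Two things follow. First, every ball about $y_0$
contains regular points. Second, $df(p_n)$ is invertible. By Proposition
\ref{second}, applied to the approaching sequence $p_n$, the inverses are
uniformly bounded for large $n$. Since $\|df(x_n)-df(p_n)\|\to0$, the
operators $df(x_n)$ also have uniformly bounded inverses for large $n$.

Recall that $d^2f$ is uniformly bounded on the balls of radius $\rho$ about
$x_n$. The inverse function theorem thus provides local inverses of $f$ on
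balls of a fixed radius about $f(x_n)$. Since $f(x_n)\to y_0$, we obtain:

\begin{quote}
$(\ddag)$ \it For each approaching sequence $x_n$ there is a ball $V$ about
$y_0$ such that, for all large $n$, there is a holomorphic map
$g_n:V\to D$ with $f\circ g_n=\mathrm{id}$ and $g_n(f(x_n))=x_n$.
\end{quote}

Two holomorphic right inverses of $f$ on a ball about $y_0$ agree near the
regular points of that ball. By the identity theorem they agree on the
whole ball. Fix one such right inverse $g$, on a ball $V$. Then $(\ddag)$
shows that every approaching sequence satisfies $x_n=g(f(x_n))$ for large
$n$.

Consequently there is a ball $V'\subset V$ about $y_0$ such that
$x=g(f(x))$ for all $x\in f^{-1}(V')$. For otherwise the exceptions, taken
over smaller and smaller balls, would form an approaching sequence. So
$f:f^{-1}(V')\to V'$ is biholomorphic, with inverse $g$. Thus $y_0$ is
regular, and $(\dag)$ is false.

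We have shown that $\overline{f(D)}\subset\cR\subset f(D)$. Hence $\cR$ is
nonempty, open and closed. Since $N$ is connected, $\cR=N$. Therefore $f$
is a biholomorphism of $D$ onto $N$. This completes the proof of Theorem
\ref{main}. \qed

\section{Stability and Cartan's Theorem}

\subsection{Proof of Theorem \ref{stable}}

Suppose that the statement fails for some $t$. Then there are
counterexamples $f_n:D_n\to D'_n$, in spaces $X_n$ and $X'_n$, with
constants $\epsilon_n\to0$. Normalize all the domains as in Section 2.2.
Let $\cU$ be a free ultrafilter on the positive integers, and let
$\mathbf X$ be the Banach space ultraproduct of the $X_n$. Let
$\mathbf D\subset\mathbf X$ be the set of classes $\mathbf x$ that have a
representative $(x_n)$ with $x_n\in D_n$ and
$$
\mathbf m(\mathbf x):=\lim_{\cU}m_n(x_n)<1 .
$$
Define $\mathbf X'$, $\mathbf D'$ and $\mathbf m'$ in the same way.

The bounds in Lemma \ref{convex}(a) do not depend on the domain. Together
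with the Cauchy estimates, they show that $\mathbf m$ is well defined and
that $\mathbf D$ is open. It is convex because the balls $B_s$ of the $D_n$
are convex. The same bounds show that each of the following induces a
holomorphic map on the ultraproduct:
\begin{itemize}
\item a sequence of discs in $D_n$;
\item a sequence of holomorphic functions $D_n\to\Delta$ vanishing at $0$;
\item the sequence $f_n$.
\end{itemize}
In each case the derivative of the induced map is the ultraproduct of the
derivatives.

The induced functions give lower bounds for the invariants of $\mathbf D$.
By \eqref{lempert}, the induced discs give matching upper bounds. Hence
$\gamma_{\mathbf D}(0;\cdot)$ is the norm of $\mathbf X$, and $\mathbf m$
is the function $m$ of $\mathbf D$. The same holds for $\mathbf D'$. Thus
both are hyperbolic convex domains, and the derivative at $0$ of the
induced map $\mathbf f:\mathbf D\to\mathbf D'$ is a surjective isometry. By
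Theorem \ref{main}, $\mathbf f$ is biholomorphic. In particular
$\mathbf m'\circ\mathbf f=\mathbf m$.

Fix $t<t'<t''<1$. We claim that there is $C<\infty$ such that, for all $n$
in a set belonging to $\cU$ and all $x\in D_n$ with $m_n(x)\le t''$,
\begin{equation}\label{uniform}
\|df_n(x)^{-1}\|\le C,\qquad m_n(x)\le m_n'(f_n(x))+t'-t .
\end{equation}
Here the norm is understood to be $\infty$ if $df_n(x)$ is not invertible.

If the second inequality failed, we could select violating points $x_n$ and
contradict $\mathbf m'\circ\mathbf f=\mathbf m$. If the first failed for
every $C$, we could select $x_n$ with
$\lim_\cU\|df_n(x_n)^{-1}\|=\infty$. But the ultraproduct of the operators
$df_n(x_n)$ is $d\mathbf f(\mathbf x)$, which is invertible. So these
operators are uniformly bounded below for $n$ in a set belonging to $\cU$.
They are also surjective for $n$ in such a set. Otherwise Riesz's lemma
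would give unit vectors at distance at least $1/2$ from their ranges, and
$d\mathbf f(\mathbf x)$ would not be surjective. This contradiction proves
the claim.

Fix $n$ for which \eqref{uniform} holds. Take a polygonal path in
$B'_t\subset D'_n$ that starts at $0$, and lift it through $f_n$, starting
at $0$. By \eqref{uniform} and continuity, the lift remains in
$\{m_n\le t'\}$ and has bounded speed. This set is closed in $X_n$, so the
lift exists along the entire path. The local inverse of $f_n$ at $0$ thus
continues analytically along every such path.

Since $B'_t$ is convex, the monodromy theorem gives a holomorphic map
$g:B'_t\to D_n$ with $f_n\circ g=\mathrm{id}$. We have
$f_n(B_t)\subset B'_t$, and $g\circ f_n=\mathrm{id}$ near $0$. Hence
$g\circ f_n=\mathrm{id}$ on $B_t$. So $f_n$ is not a counterexample. \qed

\subsection{Cartan's theorem for convex domains}

\begin{corollary}\sl
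Let $D$ be a bounded convex domain in a Banach space $X$, and let
$f:D\to D$ be holomorphic with $f(a)=a$. Then $f$ is an automorphism if and
only if $A=df(a)$ is a surjective isometry of the norm
$\gamma_D(a;\cdot)$. This condition holds if $X$ is the closure of a union
of finite dimensional $A$-invariant subspaces on which all eigenvalues of
$A$ have modulus one.
\end{corollary}

\begin{proof}
The equivalence follows from Theorem \ref{main} and Lemma \ref{convex}(b).
For the last statement, note that $A$ is a contraction for
$\|\cdot\|=\gamma_D(a;\cdot)$. Let $E$ be one of the invariant subspaces.
Then $A|_E$ is power bounded with unimodular eigenvalues, so it is
diagonalizable. Hence $A^{n_j}|_E$ tends to the identity for some
$n_j\to\infty$. For $v\in E$ we get
$$
\|v\|=\lim_j\|A^{n_j}v\|\le\|Av\|\le\|v\| .
$$
Also $A(E)=E$. By density, $A$ is an isometry with dense range, and so it
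is surjective.
\end{proof}

The last statement contains the theorem of [CGKK] quoted in the
Introduction, and extends it to every Banach space. The first statement
also covers derivatives that have no eigenvectors at all.

\section{Concluding Remarks}

The surjectivity of $df(a)$ cannot be dropped from Theorem \ref{main}, as
the unilateral shift on the Hilbert ball shows. The convexity of $D$ cannot
be dropped either. Let $D$ be a bounded balanced domain that is not convex,
and let $f$ be its inclusion into its convex hull. By the Schwarz lemma on
complex lines, the Carath\'eodory metrics of both domains at the origin
equal the Minkowski functional of the hull. Yet $f$ is not onto.

Two questions remain. In Vigu\'e's finite dimensional theorem the
completeness of the target is a consequence of the other hypotheses. We use
completeness in Lemma \ref{ekeland}, and we do not know whether it is
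automatic for non-convex targets of infinite dimension. Also, our argument
does not treat the companion problem studied in [GRA] and [BEL], where only
the target is convex and the Kobayashi metric is used. The second scaling
needs convex combinations of discs in the source.

\end{document}
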